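\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb} 
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of global regularity]
{A short proof of global Sobolev regularity for
parabolic equations for probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small
Let probability measures $\mu_t$ on $\mathbb{R}^d$, $0\le t<1$, solve
$$
\partial_t\mu_t=\partial_{x_i}\partial_{x_j}(a^{ij}\mu_t)
-\partial_{x_i}(b^i\mu_t),
$$
where the matrix $(a^{ij})$ is bounded, uniformly elliptic and
Lipschitzian in~$x$, and $|b|$ is square integrable with respect to
$\mu=\mu_t\,dt$. Bogachev, R\"ockner and Shaposhnikov proved that if
$\mu_0$ has finite entropy and $\ln(1+|x|)\in L^2(\mu)$, then
$\mu$ has a density $\varrho$, Sobolev in~$x$, with
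$|\nabla_x\varrho|^2/\varrho\in L^1([0,\tau]\times\mathbb{R}^d)$ for all
$\tau<1$. We give a short self-contained proof, in which the main
estimate takes one integration by parts against a compactly supported
function and one application of the Cauchy inequality. The proof needs
only $\ln(1+|x|)\in L^1(\mu)$ and always reaches $\tau=1$.
}

\section{Introduction and notation}

This note is concerned with the equation
\begin{equation}\label{e1.1}
L^{*}\mu=0
\end{equation}
for a measure $\mu(dt\,dx)=\mu_t(dx)\,dt$ on $(0,1)\times\mathbb{R}^d$,
where $(\mu_t)_{t\in[0,1)}$ is a measurable family of Borel probability
measures on $\mathbb{R}^d$ and
$$
Lu:=\partial_tu+a^{ij}\partial_{x_i}\partial_{x_j}u+b^i\partial_{x_i}u .
$$
The symmetric matrix $A=(a^{ij})$ and the vector $b=(b^i)$ are Borel
functions of $(t,x)$, locally integrable with respect to~$\mu$.
Equation (\ref{e1.1}) means that
\begin{equation}\label{e1.2}
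\int_0^1\int_{\mathbb{R}^d}Lu\,d\mu_t\,dt=0,
\qquad u\in C_0^\infty((0,1)\times\mathbb{R}^d),
\end{equation}
and $\mu_0$ is the initial distribution in the sense that
\begin{equation}\label{e1.3}
\lim_{t\to0}\int_{\mathbb{R}^d}\zeta\,d\mu_t
=\int_{\mathbb{R}^d}\zeta\,d\mu_0,
\qquad \zeta\in C_0^\infty(\mathbb{R}^d).
\end{equation}
Since (\ref{e1.2}) is not affected by changing $\mu_t$ on a null set
of times, assertions about the individual measures $\mu_t$, $t>0$, refer
to almost all~$t$.

Our aim is to simplify the proof of the main result of Bogachev,
R\"ockner and Shaposhnikov \cite[Theorem~2.1]{BRS}, according to which
the logarithmic gradient of $\mu$ belongs to $L^2(\mu)$ on every strip
$[0,\tau]\times\mathbb{R}^d$, $\tau<1$. This result is also presented
in \cite[Theorem~7.4.1]{BKRS}. Its elliptic predecessors are in
\cite{BR95} and \cite{BKR96}, and for Brownian motion with a drift of
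finite energy there is a probabilistic approach by time
reversal~\cite{F}. The Sobolev regularity of the square root of the
density has recently been studied under other hypotheses in
\cite[Section~4.1]{BCR}.

The proof in \cite{BRS} takes the existence of a density from
\cite{BKR01}, convolves the density with a Gaussian kernel, adds
$\varepsilon\max(|x|,1)^{-d-1}$, and multiplies the equation by the
logarithm of the sum. This logarithm is unbounded and the kernel does
not have compact support. Much of the work therefore goes into weighted
integrability estimates, integration by parts over the whole space, and
the errors caused by the added function. It relies on a convolution
inequality from \cite{BKR96} and on the second logarithmic moment
of~$\mu$.

Two choices make all this unnecessary. First, we use the function
$s\ln(s+\varepsilon)$ in place of the entropy function. The multiplier
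is then bounded, the mollified solution is allowed to vanish, and the
kernel can have compact support. Second, we take the kernel to be a
square, so that the drift and the oscillation of $A$ are estimated
together by a single Cauchy inequality. The existence of the density
comes out of the passage to the limit. Apart from elementary integration
theory, only the embedding theorems of Rellich and Sobolev are used.

The general plan, to differentiate the entropy of a mollified solution
and compare $A(t,y)$ with $A(t,x)$ under the convolution, is that of
\cite{BRS} and has its roots in \cite{BR95},~\cite{BKR96}. Composing a
mollified solution with a smooth function is the renormalization
technique of DiPerna and Lions~\cite{DL}. Shifted logarithms and squared
cut-off functions are familiar devices in energy estimates, and the
truncation in the last step of our proof is customary for Lyapunov
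functions (see, e.g.,~\cite{MS}). The contribution of this note is the
way in which they are combined.

Repeated indices are summed, and $\nabla$ is the gradient in the space
variable. We write $\|\,\cdot\,\|_p$ for the norm of $L^p(\mathbb{R}^d)$
and $W^{p,1}(\mathbb{R}^d)$ for the Sobolev space with the norm
$\|f\|_p+\|\nabla f\|_p$. A measurable function $f$ on
$[0,1]\times\mathbb{R}^d$ belongs to $L^{p,q}$, respectively to
$\mathbb{H}^{p,q}$, if the norm of $f(t,\,\cdot\,)$ in
$L^p(\mathbb{R}^d)$, respectively in $W^{p,1}(\mathbb{R}^d)$, is in
$L^q[0,1]$ as a function of~$t$. The quotient
$|\nabla\varrho|^2/\varrho$ is taken to be zero where $\varrho=0$.
Finite entropy of $\mu_0$ means that $\mu_0=\varrho_0\,dx$ with
$\varrho_0\ln\varrho_0\in L^1(\mathbb{R}^d)$. Finally,
$$
\Lambda(x):=\ln\max(|x|,1),\qquad
c_d:=\int_{\mathbb{R}^d}e^{-(d+1)\Lambda(x)}\,dx<\infty .
$$

\section{Bounds on logarithmic gradients}

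\begin{theorem}\label{t2.1}
Let $\mu=\mu_t\,dt$, with probability measures $\mu_t$, $t\in[0,1)$,
be a solution of {\rm(\ref{e1.1})},~{\rm(\ref{e1.3})}. Suppose that

{\rm(i)} $A$ is bounded, $A\ge\alpha\cdot I$ with some $\alpha>0$, and
$|a^{ij}(t,x)-a^{ij}(t,y)|\le\lambda|x-y|$ for all $i,j,t,x,y$,

{\rm(ii)} $|b|\in L^2(\mu)$.

\noindent
If $\mu_0$ has finite entropy and $\Lambda\in L^1(\mu)$, then
$\mu_t=\varrho(t,\,\cdot\,)\,dx$ with
$\varrho(t,\,\cdot\,)\in W^{1,1}(\mathbb{R}^d)$ for almost all~$t$, and
\begin{equation}\label{e2.1}
\int_0^1\int_{\mathbb{R}^d}
\frac{|\nabla\varrho(t,x)|^2}{\varrho(t,x)}\,dx\,dt<\infty .
\end{equation}
Moreover, $\sqrt{\varrho}\in\mathbb{H}^{2,2}$, and $\varrho\in L^{s,1}$
for $s=d/(d-2)$ if $d>2$ and for every $s\in[1,\infty)$ if $d=2$.

Under {\rm(i)} and {\rm(ii)} alone, for $k=1,2$, each of the inclusions
$\Lambda\in L^k(\mu)$ and $\Lambda\in L^k(\mu_0)$ is equivalent to the
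essential boundedness of $t\mapsto\int\Lambda^k\,d\mu_t$ on~$(0,1)$.
\end{theorem}

Since $L^2(\mu)\subset L^1(\mu)$, this contains \cite[Theorem~2.1]{BRS},
including the case $\tau=1$. The last assertion covers the two
sufficient conditions for logarithmic moments given in that theorem and
shows that the bounds on $\langle b(t,x),x\rangle$ in them can be omitted.

\begin{proof}
Let $\zeta\in C_0^\infty(\mathbb{R}^d)$. Taking $u=\varphi(t)\zeta(x)$ in
(\ref{e1.2}), we see that $t\mapsto\int\zeta\,d\mu_t$ has the generalized
derivative $\int L\zeta\,d\mu_t$, which is integrable on $(0,1)$.
By (\ref{e1.3}), for almost all $\tau$,
\begin{equation}\label{e2.2}
\int_{\mathbb{R}^d}\zeta\,d\mu_\tau=\int_{\mathbb{R}^d}\zeta\,d\mu_0
+\int_0^\tau\int_{\mathbb{R}^d}L\zeta\,d\mu_t\,dt .
\end{equation}

Fix a smooth function $\eta\ge0$ supported in the unit ball with
$\|\eta\|_2=1$. For $\varepsilon=1/n$, $n\in\mathbb{N}$, put
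$$
\eta_\varepsilon(x):=\varepsilon^{-d/2}\eta(x/\varepsilon),\quad
w_\varepsilon:=\eta_\varepsilon^2,\quad
\varrho_\varepsilon(t,x):=\int_{\mathbb{R}^d}w_\varepsilon(x-y)\,\mu_t(dy).
$$
By scaling, $\|\eta_\varepsilon\|_2=1$ and the number
$\kappa:=2d\lambda\,\bigl\|\,|x|\,\nabla\eta_\varepsilon\bigr\|_2$ does not
depend on~$\varepsilon$. The function
$F_\varepsilon(s):=s\ln(s+\varepsilon)$ is smooth on $[0,\infty)$, and
$F_\varepsilon''(s)=(s+2\varepsilon)/(s+\varepsilon)^2$, so that
\begin{equation}\label{e2.3}
F_\varepsilon''(s)\ge\frac1{s+\varepsilon},\qquad
sF_\varepsilon''(s)\le1 .
\end{equation}
Each $\varrho_\varepsilon(t,\,\cdot\,)$ is a smooth probability density,
bounded by $\max w_\varepsilon$, with a bounded and integrable gradient.
Hence the quantities
$$
E_\varepsilon(t):=\int_{\mathbb{R}^d}F_\varepsilon(\varrho_\varepsilon)\,dx,
\qquad
J_\varepsilon(t):=\int_{\mathbb{R}^d}
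F_\varepsilon''(\varrho_\varepsilon)|\nabla\varrho_\varepsilon|^2\,dx
$$
are finite.

\smallskip
1. {\it The main estimate.}
Identity (\ref{e2.2}) for $\zeta=w_\varepsilon(x-\,\cdot\,)$ reads
\begin{equation}\label{e2.4}
\varrho_\varepsilon(\tau,x)=\varrho_\varepsilon(0,x)+\int_0^\tau g(t,x)\,dt,
\end{equation}
where the function
$$
g(t,x):=\int_{\mathbb{R}^d}
\bigl[a^{ij}(t,y)\partial_{x_i}\partial_{x_j}w_\varepsilon(x-y)
-b^i(t,y)\partial_{x_i}w_\varepsilon(x-y)\bigr]\,\mu_t(dy)
$$
is integrable on $(0,1)\times\mathbb{R}^d$. For $\tau$ outside one null
set, (\ref{e2.4}) holds for all $\varepsilon$ and all $x\in\mathbb{Q}^d$,
hence by continuity for all~$x$. For fixed $x$ its right-hand side is an
absolutely continuous version of $\varrho_\varepsilon(\,\cdot\,,x)$.
Since $F_\varepsilon'(\varrho_\varepsilon)$ is bounded, the chain rule
and Fubini's theorem give, for these~$\tau$,
\begin{equation}\label{e2.5}
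E_\varepsilon(\tau)-E_\varepsilon(0)=
\int_0^\tau\int_{\mathbb{R}^d}F_\varepsilon'(\varrho_\varepsilon)\,g\,dx\,dt .
\end{equation}

Fix $t$ with $B(t):=\|b(t,\,\cdot\,)\|_{L^2(\mu_t)}<\infty$ and suppress
it in the arguments. The gradient of
$F_\varepsilon'(\varrho_\varepsilon)$ is the bounded vector field
$v:=F_\varepsilon''(\varrho_\varepsilon)\nabla\varrho_\varepsilon$.
Integrate by parts in $x$ for each fixed~$y$; there is no boundary term,
because $w_\varepsilon$ has compact support. Adding and subtracting
$A(x)$, we obtain
\begin{align*}
\int F_\varepsilon'(\varrho_\varepsilon)\,g\,dx
&=\iint\bigl\langle v(x),\,b(y)w_\varepsilon(x-y)
-A(y)\nabla w_\varepsilon(x-y)\bigr\rangle\,dx\,\mu_t(dy)\\
&=-\int\langle v,A\nabla\varrho_\varepsilon\rangle\,dx
+\iint\langle v(x),R(x,y)\rangle\,dx\,\mu_t(dy),
\end{align*}
where
$$
R(x,y):=b(y)w_\varepsilon(x-y)+[A(x)-A(y)]\nabla w_\varepsilon(x-y).
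$$
The first term is at most $-\alpha J_\varepsilon$. In the second,
$\nabla w_\varepsilon=2\eta_\varepsilon\nabla\eta_\varepsilon$ and the
operator norm of $A(x)-A(y)$ is at most $d\lambda|x-y|$, so the integrand
does not exceed
$$
\Bigl(|v(x)|\,\eta_\varepsilon(x-y)\Bigr)
\Bigl(|b(y)|\,\eta_\varepsilon(x-y)
+2d\lambda|x-y|\,|\nabla\eta_\varepsilon(x-y)|\Bigr).
$$
In $L^2(dx\otimes\mu_t)$ the first factor has norm
$(\int|v|^2\varrho_\varepsilon\,dx)^{1/2}\le\sqrt{J_\varepsilon}$ by
(\ref{e2.3}), and the second has norm at most $B+\kappa$. By the Cauchy
inequality,
$$
\int_{\mathbb{R}^d}F_\varepsilon'(\varrho_\varepsilon)\,g\,dx
\le-\alpha J_\varepsilon+(B+\kappa)\sqrt{J_\varepsilon}
\le-\frac{\alpha}{2}J_\varepsilon+\frac{(B+\kappa)^2}{2\alpha}.
$$
Inserting this in (\ref{e2.5}), we find that for almost all $\tau$
\begin{equation}\label{e2.6}
\int_0^\tau J_\varepsilon(t)\,dt\le
\frac{(\|b\|_{L^2(\mu)}+\kappa)^2}{\alpha^2}
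+\frac2\alpha\bigl(E_\varepsilon(0)-E_\varepsilon(\tau)\bigr).
\end{equation}

\smallskip
2. {\it The entropy terms.}
The function $F_\varepsilon$ is convex, and $F_\varepsilon(\varrho_0)$
lies between the integrable functions $\varrho_0\ln\varrho_0$ and
$\varrho_0\ln(1+\varrho_0)$. By Jensen's inequality and dominated
convergence,
$$
E_\varepsilon(0)\le\int_{\mathbb{R}^d}F_\varepsilon(\varrho_0)\,dx
\longrightarrow H_0:=\int_{\mathbb{R}^d}\varrho_0\ln\varrho_0\,dx
\quad\hbox{as }\varepsilon\to0 .
$$
Next, $F_\varepsilon(s)\ge s\ln s\ge s\ln q+s-q$ for all $s\ge0$, $q>0$.
Take for $s$ and $q$ the probability densities
$\varrho_\varepsilon(\tau,\,\cdot\,)$ and $c_d^{-1}e^{-(d+1)\Lambda}$
and integrate. As $\Lambda$ is Lipschitzian with constant~$1$, this gives
$$
-E_\varepsilon(\tau)\le\ln c_d
+(d+1)\Bigl(\int_{\mathbb{R}^d}\Lambda\,d\mu_\tau+\varepsilon\Bigr).
$$
Let $J(t):=\liminf_{\varepsilon\to0}J_\varepsilon(t)$. By (\ref{e2.6})
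and Fatou's lemma, for almost all~$\tau$,
\begin{equation}\label{e2.7}
\int_0^\tau J(t)\,dt\le
\frac{(\|b\|_{L^2(\mu)}+\kappa)^2}{\alpha^2}
+\frac2\alpha\Bigl(H_0+\ln c_d
+(d+1)\int_{\mathbb{R}^d}\Lambda\,d\mu_\tau\Bigr).
\end{equation}
Since $\Lambda\in L^1(\mu)$, the right-hand side is finite for almost
all~$\tau$. Thus $J\in L^1[0,\tau]$ for every $\tau<1$.

\smallskip
3. {\it The density.}
Fix $t$ with $J(t)<\infty$ and a subsequence along which
$J_\varepsilon(t)\to J(t)$. The functions
$f_\varepsilon:=\sqrt{\varrho_\varepsilon(t,\,\cdot\,)+\varepsilon}$ are
bounded in $L^2$ on every ball, and
$4\|\nabla f_\varepsilon\|_2^2\le J_\varepsilon(t)$ by (\ref{e2.3}).
By Rellich's theorem and weak compactness, along a further subsequence
$f_\varepsilon\to f\ge 0$ in $L^2_{loc}$ and
$\nabla f_\varepsilon\to\nabla f$ weakly in $L^2(\mathbb{R}^d)$.
Then $\varrho_\varepsilon(t,\,\cdot\,)\to f^2$ in $L^1_{loc}$, while
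$\varrho_\varepsilon(t,\,\cdot\,)\to\mu_t$ as distributions. Hence
$\mu_t$ has the density $\varrho(t,\,\cdot\,)=f^2$. It follows that
$\|f\|_2=1$, that $\nabla\varrho=2f\nabla f$ is integrable, and that
\begin{equation}\label{e2.8}
\int_{\mathbb{R}^d}\frac{|\nabla\varrho(t,x)|^2}{\varrho(t,x)}\,dx
\le4\bigl\|\nabla\sqrt{\varrho(t,\,\cdot\,)}\bigr\|_2^2\le J(t).
\end{equation}
A jointly measurable version of $\varrho$ is
$\liminf_{n}\varrho_{1/n}$. For the exponents $s$ in the theorem, the
Sobolev embedding gives
$\|\varrho(t,\,\cdot\,)\|_s=\|f\|_{2s}^2\le C(d,s)(1+J(t))$.
All assertions about $\varrho$ are now proved on $[0,\tau]$ for every
$\tau<1$. By (\ref{e2.7}) they hold on $[0,1]$ once the integrals
$\int\Lambda\,d\mu_\tau$ are essentially bounded, so it remains to prove
the last assertion of the theorem.

\smallskip
4. {\it Logarithmic moments.}
For $k=1,2$ the function $V(x):=[\ln(1+|x|^2)]^k$ has bounded first and
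second derivatives. Take a smooth concave function $\theta$ on
$[0,\infty)$ such that $\theta(s)=s$ for $s\le1$ and $\theta$ is constant
for $s\ge2$. The functions $V_N:=N\theta(V/N)$, $N\in\mathbb{N}$,
increase to~$V$, and their first and second derivatives are bounded
uniformly in~$N$. Hence $|LV_N|\le C(1+|b|)$ with $C$ independent of~$N$.
Each $V_N$ is constant outside a ball, and all $\mu_t$ have mass one, so
(\ref{e2.2}) applies to~$V_N$. For almost all $\tau$ and all $N$ we get
$$
\Bigl|\int_{\mathbb{R}^d}V_N\,d\mu_\tau-\int_{\mathbb{R}^d}V_N\,d\mu_0\Bigr|
\le C\bigl(1+\|b\|_{L^1(\mu)}\bigr).
$$
By monotone convergence, the integrals $\int V\,d\mu_\tau$ are
essentially bounded if $V\in L^1(\mu_0)$ and are infinite for almost all
$\tau$ otherwise. Since
$2\Lambda\le\ln(1+|x|^2)\le2\Lambda+\ln2$, the assertion follows.
\end{proof}

\begin{remark}
{\rm
Together, (\ref{e2.7}) and (\ref{e2.8}) give an explicit bound of the
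same form as estimate (2.12) in \cite{BRS} (we refer to the arXiv
version), with different dimensional constants. That estimate has $\ln2$
where we have $\ln c_d$, and some enlargement of this constant is
necessary. Indeed, if $d=2$, $A=I$, $b=0$ and $\mu_0$ is uniform on the
unit disc, then $H_0+\ln2+3\int\Lambda\,d\mu_\tau\to\ln(2/\pi)<0$ as
$\tau\to0$. This has no bearing on the statement of
\cite[Theorem~2.1]{BRS}.
}\end{remark}

\begin{remark}
{\rm
As in \cite[Remark~2.1]{BRS}, it is enough that the positive part of
$\varrho_0\ln\varrho_0$ be integrable. In this case
$F_\varepsilon(\varrho_0)$ lies between the integrable functions
$\varrho_0\ln\varepsilon$ and $\varrho_0\ln(1+\varrho_0)$, and Step~2
gives (\ref{e2.7}) with $\int\varrho_0\ln(1+\varrho_0)\,dx$ in place
of~$H_0$.
}\end{remark}

\end{document}
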